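\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\Sh}{{\mathcal Sh}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\up}{\rightsquigarrow}

\begin{document}
\title[Congruences of the weak order]{Short proofs on lattice congruences of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Reading's paper \emph{Lattice congruences of the weak order}.
The first says that projection onto a parabolic subgroup, or onto a parabolic subarrangement of a simplicial arrangement, defines the smallest congruence contracting the omitted atoms.
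We derive it from the fact that the top element is the join of the atoms, for every poset of regions that is a lattice.
The others describe the shard digraphs, and hence the congruence lattices, of the weak orders of types A and B\@.
We obtain these by asking when three or four given letters can stand together in a permutation or signed permutation.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An equivalence relation on a finite lattice $L$ is a \emph{congruence} if it is compatible with meets and joins.
It \emph{contracts} an \emph{edge}, that is, a cover relation $x\lessdot y$, if $x\equiv y$.
The classes of a congruence are intervals, so the lattice $\Con(L)$ of congruences can be regarded as a family of sets of edges, ordered by containment.
This lattice is distributive, and describing it amounts to describing its poset $\Irr(\Con(L))$ of join-irreducible elements.

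Reading~\cite{congruence} studied this problem for the weak order on a finite Coxeter group, and more generally for the poset of regions of a simplicial arrangement.
He showed that a parabolic congruence is generated by the atoms it contracts \cite[Theorem~6.9, Corollary~6.10]{congruence}, and he determined $\Irr(\Con(W))$ in types B and~A \cite[Theorems~7.3 and~8.1]{congruence}.
His proofs use certain cones called \emph{shards}, together with a theorem from~\cite{hyperplane} relating congruences to a directed graph on the shards.
The parabolic theorem is proved by induction along arrows of this graph, and the arrows in type~B are found by computing the inequalities and facets of each shard.

Later work recast the answer in terms of \emph{arcs}, in type~A by Reading~\cite{arcs} and in type~B by Ritter~\cite{Ritter} and by Padrol, Pilaud and Ritter~\cite{PPR}.
Ritter obtained a one-step description of the transitive closure from the geometry of shards.
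Barnard, Reading and Tharp~\cite{BRT} shortened that argument with a general criterion for shard arrows, whose proof uses the gradedness of the shard intersection order.
Type~A can also be treated through the join-dependency relation, as in the work of Santocanale and Wehrung~\cite{SW}.

Here we prove all of the results of~\cite{congruence} listed above, in their original form.
(We do not treat the later one-step description.)
We assume only the standard facts about regions and Coxeter groups recalled in Sections~\ref{poset} and~\ref{coxab}.
The parabolic theorem turns out to need no shards.
In Coxeter notation, contracting the generators outside $K$ gives $w_0\equiv w_0(K)$, and therefore
\[w=w\meet w_0\equiv w\meet w_0(K)=w_K.\]
We are not aware of an earlier appearance of this argument.
In types A and~B, each arrow comes from rearranging a block of three or four adjacent letters in a word, and we simply decide which blocks can occur.
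This requires no inequalities for shards and no appeal to semidistributivity, congruence uniformity or the shard intersection order.

The general tools are known, and we include their proofs to make the argument complete.
The polygon rule and its translation to shards are due to Reading \cite[Theorems~9-6.5 and~9-7.17]{regions9}.
Our induction for the rule is in the manner of Gr\"atzer~\cite{Gratzer}, and polygons were used earlier to study the weak order in~\cite{CLM}.
For shards as classes of edges under slides, see also~\cite{Speyer}.
Running through all polygons is the algorithm of \cite[Section~4]{congruence}.
The point of Sections~\ref{Con Bn} and~\ref{Con Sn} is that, once edges are labeled by the arcs of~\cite{arcs,PPR}, this can be done by hand for all $n$ at once.

Section~\ref{poset} treats polygons and shards, and Section~\ref{coxab} sets up notation in types A and~B\@.
Section~\ref{first} proves the parabolic theorem, using only the first two paragraphs of Section~\ref{poset}.
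Sections~\ref{Con Bn} and~\ref{Con Sn} determine the digraphs in types B and~A, and Section~\ref{examples} gives two examples.

\section{The poset of regions}
\label{poset}

Let $\A$ be a finite set of linear hyperplanes in $\reals^d$.
Its \emph{regions} are the closures of the components of its complement.
Fix a region $B$, and regard each $H\in\A$ as a linear functional that is negative on the interior of $B$.
The \emph{separating set} $S(R)$ consists of those $H$ that are positive on the interior of the region $R$, and $\Po(\A,B)$ is the set of regions ordered by containment of separating sets.
Its edges are the pairs of regions with a common facet~\cite{Edelman}, and we identify each edge with that facet.

A region is \emph{simplicial} if its facet normals are linearly independent, and $\A$ is simplicial if all of its regions are.
If $\A$ is simplicial then $\Po(\A,B)$ is a lattice, and if $\Po(\A,B)$ is a lattice then $B$ is simplicial~\cite{BEZ}.
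The reflection arrangement of a finite Coxeter system $(W,S)$ is simplicial, and $w\mapsto wB$ identifies the right weak order with its poset of regions, taking inversion sets to separating sets.

For the rest of this section $\A$ is simplicial.
Let $F$ be a face of codimension~$2$ of some region.
The regions containing $F$ are those on the same side as $F$ of every hyperplane not containing $F$.
They form an interval, the \emph{polygon} of $F$, which consists of two chains with a common bottom and top.
Its two bottom edges and two top edges are its \emph{outer} edges, and the rest are \emph{side} edges.
Each hyperplane through $F$ contains two edges of the polygon, which are called \emph{opposite}.
The bottom edge of either chain is opposite to the top edge of the other.
Since any two facets of a simplicial region meet in codimension~$2$, any two edges with a common endpoint lie in a polygon.
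In the weak order, the polygons are the cosets $wW_{\set{r,s}}$ for distinct $r,s\in S$.

Among the hyperplanes through $F$, two bound the sector containing $B$, namely those of the outer edges.
Each of these two is said to \emph{cut} each hyperplane of a side edge.
The \emph{shards} in $H\in\A$ are the closures of the components that remain when the hyperplanes cutting $H$ are removed from $H$.
The \emph{shard digraph} $\Sh(\A,B)$ has an arrow $\Sigma_1\to\Sigma_2$ when the hyperplane of $\Sigma_1$ cuts that of $\Sigma_2$ and $\Sigma_1\cap\Sigma_2$ has codimension~$2$.
A \emph{slide} replaces an outer edge of a polygon by the opposite edge.
An element $\gamma$ is \emph{join-irreducible} if it covers exactly one element $\gamma_*$.

\begin{lemma}
\label{slides}
\mbox{}
\begin{enumerate}
\item[(i)] Two edges lie in the same shard if and only if they are related by a sequence of slides.
\item[(ii)] $\Sigma_1\to\Sigma_2$ if and only if some polygon has an outer edge in $\Sigma_1$ and a side edge in $\Sigma_2$.
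\item[(iii)] Every shard contains an edge $\gamma_*\lessdot\gamma$ with $\gamma$ join-irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
Each shard is a union of edges.
A path in general position in a hyperplane $H$ passes from one edge to another only by crossing a face $F$ of codimension~$2$, and the two edges are then opposite in the polygon of $F$.
The face $F$ is removed from $H$ exactly when they are side edges.
This gives~(i).

Shards in distinct hyperplanes meet in codimension~$2$ exactly when they share some such face $F$, that is, when each contains an edge of the polygon of $F$.
This gives~(ii).

For (iii), take an edge $x\lessdot y$ in the shard with $y$ minimal.
If $y$ covered a second element, then $x\lessdot y$ would be a top edge of a polygon and would slide to a lower edge.
\end{proof}

Call a set of edges \emph{closed} if, along with any outer edge of a polygon, it contains the opposite edge and all side edges of that polygon.

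\begin{proposition}
\label{polygon}
A set $C$ of edges of $\Po(\A,B)$ is the set contracted by some congruence if and only if it is closed.
Consequently, if $\Sh(\A,B)$ is acyclic, then its transitive closure, with arrows pointing down, is isomorphic to $\Irr(\Con(\Po(\A,B)))$.
\end{proposition}
\begin{proof}
Consider a congruence and a polygon with chains $x\lessdot y\le y'\lessdot t$ and $x\lessdot z\le z'\lessdot t$.
If $x\equiv y$, then joining with $z$ gives $z\equiv t$, and hence $z'\equiv t$.
If $z'\equiv t$, then meeting with $y'$ gives $x\equiv y'$, and hence $x\equiv y$.
So contracting either of these opposite edges contracts all of $[x,y']$ and $[z,t]$.
Thus the contracted edges form a closed set.

Conversely, let $C$ be closed.
Write $x\up y$ if there is a chain of zero or more edges of $C$ going up from $x$ to $y$.
We show by downward induction on $x$ that
\[x\up y\ \text{ and }\ x\le z\quad\text{imply}\quad z\up y\join z.\]
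This is clear if $x=y$ or $x=z$.
Otherwise, let $x\lessdot y_1$ be the first edge of the chain, choose $z_1$ with $x\lessdot z_1\le z$, and put $t=y_1\join z_1$.
Either $y_1=z_1$, or $[x,t]$ is a polygon with a bottom edge $x\lessdot y_1$ in $C$.
In both cases $z_1\up t$.
Induction at $y_1$ gives $t\up y\join t=y\join z_1$.
Hence $z_1\up y\join z_1$, and induction at $z_1$ gives $z\up y\join z$.

Replacing $z$ by $x\join z$, we see that joining with any fixed element preserves $\up$.
Dually, so does meeting.
The equivalence relation generated by $\up$ is therefore a congruence.
Suppose it contracts an edge $a\lessdot b$.
Apply the map $u\mapsto(u\join a)\meet b$ to a sequence of steps, each an instance of $\up$ or its reverse, leading from $a$ to $b$.
The result is another such sequence lying in $\set{a,b}$.
So $a\up b$, and the edge is in $C$.

By Lemma~\ref{slides}, closed sets of edges correspond to sets of shards that are closed under following arrows.
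In the acyclic case these are the order ideals of the transitive closure, and the join-irreducible ones are the principal ideals.
\end{proof}

\section{Coxeter groups of types A and B}
\label{coxab}

We use the standard models, as in~\cite{BB}.
An element of $S_n$ is a word containing each letter of $[n]$ once, and an edge exchanges two adjacent letters.
The join-irreducibles are the words with one descent.
They are indexed by the nonempty proper subsets $A$ of $[n]$ for which $m:=\min A$ is less than $M:=\max A^c$.
The word $\gamma$ indexed by $A$ lists $A^c$ and then $A$, each in increasing order.

An element of $B_n$ is a word $w_{-n}\cdots w_{-1}w_1\cdots w_n$ containing each letter of $\pm[n]$ once, with $w_{-i}=-w_i$.
Its \emph{right half} is $w_1\cdots w_n$.
An edge exchanges two adjacent letters $m<M$ and also exchanges $-M$ and $-m$.
The two exchanges coincide when $M=-m$.
Complements are now taken in $\pm[n]$.
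A \emph{signed subset} is a set $A$ of letters disjoint from $-A$, and we write $\pm A=A\cup-A$.
For nonempty $A$, put $m:=\min A$, and put $M:=-m$ if $|A|=n$ and $M:=\max(\pm A)^c$ otherwise.
The join-irreducibles are indexed by the signed subsets with $m<M$.
The word $\gamma$ indexed by $A$ lists $-A$, then $(\pm A)^c$, then $A$, each in increasing order.

In both types the edge $\gamma_*\lessdot\gamma$ exchanges $m$ and $M$, and we write $\Sigma_A$ for the shard containing it.
The symbol $(m,M)$ denotes the set of letters strictly between $m$ and $M$ in value.

A polygon is obtained by dividing a word into \emph{blocks} of adjacent letters and rearranging within blocks, symmetrically in type~B\@.
There are three kinds.
In a \emph{square}, each block has at most two letters and there are no side edges.
In a \emph{hexagon}, the nontrivial blocks are a set $D$ of three letters and, in type~B, the disjoint set $-D$.
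In an \emph{octagon}, which occurs only in type~B, the nontrivial block is a central set $\set{\pm a,\pm b}$.
Every block is increasing in the bottom element, and opposite edges exchange the same letters.
Hence \emph{an edge exchanging $m<M$ is outer if and only if the block of $m$ and $M$ contains no letter of $(m,M)$}.

\section{Parabolic congruences}
\label{first}

In this section we assume only that $\Po(\A,B)$ is a lattice.
Let $\B$ be the set of facet hyperplanes of $B$, and for $H\in\B$ let $R(H)$ be the atom with separating set $\set{H}$.
Fix $K\subseteq\B$, and let $\A_K$ be the set of hyperplanes of $\A$ containing $\bigcap_{H\in K}H$.
The following lemma is \cite[Lemma~6.2, Proposition~6.3]{congruence}; see also~\cite{Jedlicka}.
For Coxeter groups, the argument for joins appears in~\cite{Lim}.

\begin{lemma}
\label{hom}
For each region $R$ there is a region $R_K$ with $S(R_K)=S(R)\cap\A_K$.
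We have $R_K=R\meet(-B)_K$, and $R\mapsto R_K$ is a lattice homomorphism.
\end{lemma}
\begin{proof}
The functionals in $\B$ are linearly independent, so there is a vector $v$ on which those in $K$ vanish and the others are negative.
Every $H\in\A$ is a nonnegative combination of $\B$.
Thus $H(v)=0$ for $H\in\A_K$, and $H(v)<0$ otherwise.
For $p$ interior to $R$ and $t$ large, the points $p+tv$ and $p-tv$ lie in regions $R_K$ and $R^K$ with separating sets $S(R)\cap\A_K$ and $S(R)\cup(\A-\A_K)$.

Since $S(R_K)=S(R)\cap S((-B)_K)$, we have $R_K=R\meet(-B)_K$, so the map preserves meets.
It preserves joins because $R_K\le Q$ if and only if $R\le Q^K$, for all regions $R$ and $Q$.
\end{proof}

\begin{theorem}
\label{parabolic}
Suppose that $\Po(\A,B)$ is a lattice, as it is when $\A$ is simplicial.
The fibers of $R\mapsto R_K$ form the smallest congruence with $B\equiv R(H)$ for all $H\in\B-K$.
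\end{theorem}
\begin{proof}
The homomorphism fixes $R(H)$ for $H\in K$ and sends the other atoms to $B$, so its fibers form a congruence with the stated property.
A region whose separating set contains $\B$ lies in $-B$, and so equals $-B$.
Hence $-B=\bigvee_{H\in\B}R(H)$, and applying the homomorphism gives $(-B)_K=\bigvee_{H\in K}R(H)$.
Any congruence with the stated property therefore has $-B\equiv(-B)_K$.
Meeting with $R$ gives $R\equiv R_K$ for every $R$, so each fiber lies in a single class.
\end{proof}

Now let $(W,S)$ be a finite Coxeter system and $K\subseteq S$.
Write $w_K\in W_K$ for the left factor in the parabolic factorization of $w$.
Its inversions are those inversions of $w$ that lie in $W_K$, so $w_KB=(wB)_K$.

\begin{corollary}
The fibers of $w\mapsto w_K$ form the smallest congruence of the weak order on $W$ with $1\equiv s$ for all $s\in S-K$.
\end{corollary}

\section{Congruences on $B_n$}
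\label{Con Bn}

Suppose an edge exchanges $m<M$.
Its \emph{arc} is the triple $(m,M,X)$, where $X$ is the set of letters of $(m,M)$ standing to the right of this pair.
Using the pair $-M<-m$ instead gives the \emph{mirror} arc $\bigl(-M,-m,-((m,M)-X)\bigr)$.
Thus an edge has two arcs, which coincide when $M=-m$.
The edge $\gamma_*\lessdot\gamma$ indexed by $A$ has the arc
\[\alpha(A):=(m,M,X),\qquad X=A\cap(m,M).\]
The definitions of $m$ and $M$ show that this arc satisfies
\begin{equation}
\label{standard}
M>0\qquad\text{and}\qquad -m,-M\notin X.
\end{equation}

\begin{lemma}
\label{labels}
The map $A\mapsto\Sigma_A$ is a bijection from join-irreducibles to shards, and an edge lies in $\Sigma_A$ if and only if $\alpha(A)$ is one of its arcs.
\end{lemma}
\begin{proof}
If an outer edge exchanges $m<M$, then the letters of $(m,M)$ lie outside the block of $m$ and $M$.
Each of them stays on one side of that block throughout the polygon, so slides preserve arcs.
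By Lemma~\ref{slides}(i) and~(iii), it remains to recover $A$ from the unordered pair consisting of $\alpha(A)$ and its mirror.

Suppose both arcs satisfy~\eqref{standard} and $M\neq-m$.
Then $m<0<M$, so one of $-m,-M$ lies in $(m,M)$.
By~\eqref{standard}, the pair $-M,-m$ stands to the left of the pair $m,M$.
The same reasoning for the mirror gives the reverse, which is absurd.
So \eqref{standard} singles out $\alpha(A)$.
Finally, every letter above $M$ is in $\pm A$, so $A$ consists of $m$, the letters of $X$, and the letters $a>M$ with $-a\notin\set{m}\cup X$.
\end{proof}

For an arc $\alpha=(m,M,X)$ and letters $m\le p<q\le M$, put $\alpha[p,q]:=(p,q,X\cap(p,q))$.
When $\alpha=\alpha(A)$, say that a letter $k\in(m,M)$ \emph{splits} $A$ if either
\begin{enumerate}
\item[(h)] $k\notin\set{-m,-M}$ and $-k\notin X$, or
\item[(o)] $k\in\set{-m,-M}$, and every $b$ with $b,-b\in(m,M)$ lies in $\pm A$.
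\end{enumerate}
This is condition (f\,:\,$k$) of~\cite{congruence}.
Indeed, (o) is (f3), while (h) is the disjunction of (f1), which says $k\in A$, and (f2), which is (h) with the extra requirement $k\notin A$.

\begin{proposition}
\label{into}
Let $\alpha=\alpha(A)=(m,M,X)$.
The shards with an arrow to $\Sigma_A$ are those whose edges have one of the following arcs:
\begin{enumerate}
\item[(a)] if $M=-m$, the arcs $\alpha[-k,k]$ and $\alpha[k,M]$ for $0<k<M$;
\item[(b)] if $M\neq-m$, the arcs $\alpha[m,k]$ and $\alpha[k,M]$ for $k$ splitting $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{slides}(ii) and~\ref{labels}, we must list the outer edges of the polygons having a side edge with arc $\alpha$.
In such a polygon, the block $D$ of $m$ and $M$ meets $(m,M)$.
If $M=-m$, then $D=\set{\pm k,\pm M}$ with $0<k<M$, and the outer edges exchange $-k,k$ or $k,M$.
If $M\neq-m$, then $D$ is $\set{m,k,M}$ or $\set{\pm m,\pm M}$.
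In either case $D$ contains exactly one letter $k$ of $(m,M)$, and the outer edges exchange $m,k$ or $k,M$.
Letters outside $D$ stay on one side of $D$, so in all cases the outer edges exchanging $p<q$ have arc $\alpha[p,q]$.
It remains to decide which blocks occur.

\emph{Case 1: $M=-m$.}
Every $k$ with $0<k<M$ occurs.
Take a right half that lists $A$, beginning with $m$ and then whichever of $\pm k$ is in $A$.

\emph{Case 2: $M\neq-m$ and $k\notin\set{-m,-M}$, so that the polygon is a hexagon.}
If $-k\in X$, then $m<0<M$, so one of $-m,-M$ lies in $(m,M)$, and by~\eqref{standard} it is not in $X$.
The block $-D$ would then have letters on both sides of $D$, which is impossible.
If $-k\notin X$, then $\set{m,k,M}\cup X$ is a signed subset.
Take a right half ending in $k\,m\,M\,X$ if $k\notin X$, or in $m\,M\,k\,(X-\set{k})$ if $k\in X$, with sets written in any order.
So $k$ occurs exactly when (h) holds.

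\emph{Case 3: $M\neq-m$ and $k\in\set{-m,-M}$, so that the polygon is an octagon.}
If $b,-b\in(m,M)$, then both lie outside the central block $D$.
One of them stands to its right and so lies in $X\subseteq A$.
Thus (o) is necessary.
Conversely, if (o) holds, then each pair $\pm b$ outside $D$ has a member in $X$ or a member outside $(m,M)$.
Choose such a member from each pair, taking the one in $X$ when there is one.
The chosen set $Y$ has $Y\cap(m,M)=X$, and we take the right half $m\,M\,Y$.

In each of the words constructed, exchanging $m$ and $M$ gives an edge with arc $\alpha$, and the letters of the required block are adjacent.
\end{proof}

Reading's theorem is this proposition written in coordinates.
Let $A_1$ and $A_2$ index join-irreducibles, with associated letters $m_i<M_i$, and consider the conditions
\[\text{(r1)}\quad A_1\cap(m_1,M_1)=A_2\cap(m_1,M_1),\]
\[\text{(r2)}\quad A_1\cap(m_1,M_1)=(-A_2)^c\cap(m_1,M_1).\]

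\begin{theorem}
\label{B shard}
In $\Sh(B_n)$ there is an arrow $\Sigma_{A_1}\to\Sigma_{A_2}$ if and only if all the conditions in one of these rows hold:
\[\begin{array}{llll}
1.&-m_1=M_1<M_2=-m_2,&&\mathrm{(r1)};\\
2.&-m_2=M_2=M_1>m_1>0,&&\mathrm{(r1)};\\
3.&M_2=M_1>m_1>m_2\neq-M_2,&m_1\text{ splits }A_2,&\mathrm{(r1)};\\
4.&M_2>M_1>m_1=m_2\neq-M_2,&M_1\text{ splits }A_2,&\mathrm{(r1)};\\
5.&-m_2=M_1>m_1>-M_2\neq m_2,&-m_1\text{ splits }A_2,&\mathrm{(r2)};\\
6.&-m_2>M_1>m_1=-M_2\neq m_2,&-M_1\text{ splits }A_2,&\mathrm{(r2)}.
\end{array}\]
This digraph is acyclic, and its transitive closure is isomorphic to $\Irr(\Con(B_n))$.
\end{theorem}
\begin{proof}
Put $\alpha=\alpha(A_2)$.
Rows 1 and~2 say that $\alpha(A_1)$ is one of the arcs in Proposition~\ref{into}(a).
Their mirrors add nothing, because $\alpha[-k,k]$ is its own mirror and the mirror of $\alpha[k,M_2]$ violates~\eqref{standard}.
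Rows 3 and~4 say that $\alpha(A_1)$ is an arc $\alpha[k,M_2]$ or $\alpha[m_2,k]$ from Proposition~\ref{into}(b).
Rows 5 and~6 say that the mirror of $\alpha(A_1)$ is such an arc $\alpha[m_2,k]$ or $\alpha[k,M_2]$.
The difference $M-m$ strictly increases along every arrow, so the digraph is acyclic and Proposition~\ref{polygon} applies.
\end{proof}

\section{Congruences on $S_n$}
\label{Con Sn}

In type~A the argument is the same, with neither mirrors nor octagons.
Let $A_1,A_2\subset[n]$ index join-irreducibles, with $m_i=\min A_i$ and $M_i=\max A_i^c$.

\begin{theorem}
\label{A shard}
The map $A\mapsto\Sigma_A$ is a bijection from the join-irreducibles of $S_n$ to the shards.
There is an arrow $\Sigma_{A_1}\to\Sigma_{A_2}$ if and only if
\begin{enumerate}
\item[(i)] $M_1<M_2$ and the sets $A_1$ and $A_2$ agree on $[1,M_1)$, or
\item[(ii)] $m_2<m_1$ and the sets $A_1$ and $A_2$ agree on $(m_1,n]$.
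\end{enumerate}
This digraph is acyclic, and its transitive closure is isomorphic to $\Irr(\Con(S_n))$.
\end{theorem}
\begin{proof}
Each edge has one arc, and slides preserve it as before.
The arc $\alpha(A)=(m,M,X)$ determines $A=\set{m}\cup X\cup(M,n]$.
So by Lemma~\ref{slides} the shards correspond bijectively to the sets $A$, and the edges of $\Sigma_A$ are those with arc $\alpha(A)$.

A side edge with arc $\alpha=\alpha(A_2)$ lies in a hexagon with block $\set{m_2,k,M_2}$ for some $k\in(m_2,M_2)$, whose outer edges have arcs $\alpha[m_2,k]$ and $\alpha[k,M_2]$.
Every such $k$ occurs, by a word ending as in Case~2 above.
Since $m_i=\min A_i$, condition (i) says exactly that $\alpha(A_1)=\alpha[m_2,k]$ for some such $k$.
Since $M_i=\max A_i^c$, condition (ii) says exactly that $\alpha(A_1)=\alpha[k,M_2]$ for some such $k$.
Again $M-m$ increases along arrows, and Proposition~\ref{polygon} applies.
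\end{proof}

\section{Examples}
\label{examples}

\subsection*{The group $B_2$}
There are six join-irreducibles.
Proposition~\ref{into} gives an arrow from each of $\set{1}$ and $\set{-1,2}$ to each of $\set{-1}$, $\set{-2}$, $\set{-2,1}$ and $\set{-2,-1}$, and no other arrows.
The number of order ideals is $2^4+3=19$, in agreement with the count of congruences in \cite[Section~9]{congruence}.

\subsection*{A letter that does not split}
In $B_3$, let $A=\set{-3,1}$, so that $\alpha(A)=(-3,2,\set{1})$.
The letter $1$ splits $A$ by~(h) and gives arrows from $\set{-3,2}$ and $\set{1,3}$.
The letter $-2$ splits $A$ by~(o) and gives arrows from $\set{2}$ and $\set{-2,1,3}$.
The letter $-1$ does not split $A$.
A block $\set{-3,-1,2}$ would need $1$ on its right and $-2$ on its left, although these two letters belong to one block.

\end{document}
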